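\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{{\noindent\sc Proof. }}{\hfill\rule{2.5mm}{3mm}\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mat}{\mathrm{Mat}}

\begin{document}

\begin{center}
{\bf\large EXCEPTIONAL CLIQUES OF SUPERPOLYNOMIAL SIZE\\
IN RINGS OF INTEGER MATRICES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A subset of a ring is called an {\em exceptional clique} if the difference
of any two of its distinct elements is a unit. Let $\omega(n)$ be the largest
size of an exceptional clique in the ring of $n\times n$ integer matrices.
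The best lower bounds known so far, due to Boutros, Cascudo, Cramer, van Gent
and Xing, are quadratic for infinitely many $n$ and linear for all $n$.
It is proved here that $\omega(n)$ eventually exceeds every polynomial in $n$.
More precisely, $\omega(n)\ge n^{\frac13\log\log n}$ for every sufficiently
large $n$. The corresponding problem for non-square matrices is solved
completely: for $0<m<n$, the largest set of $n\times m$ integer matrices whose
pairwise differences have integer left inverses has exactly $2^n$ elements.
\end{abstract}

\begin{quotation}
\noindent{\em Keywords:} exceptional clique, Lenstra constant, unimodular
matrix, Clifford algebra.
\end{quotation}

\begin{quotation}
\noindent{\em Math. Subj. Class.:} 15B36, 11C20, 05C69, 94A62.
\end{quotation}

\section{Introductory remarks}\label{sec:intro}

Lenstra's criterion \cite{Len}, the source of many known examples of Euclidean
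number fields, says that a number field is Euclidean as soon as it contains
enough algebraic integers whose pairwise differences are units. Such sets make
sense in every ring, and the subject of this paper is how large they can be in
the ring $\Mat_n(\ZZ)$ of $n\times n$ integer matrices.

Following \cite{BCCGX}, a subset $\mathcal{C}$ of a ring $R$ is called an
{\em exceptional clique} if $a-b$ is a unit of $R$ for all distinct
$a,b\in\mathcal{C}$. The supremum of the sizes of exceptional cliques in $R$ is
denoted by $\omega(R)$, and we abbreviate
$$
\omega(n)=\omega(\Mat_n(\ZZ)).
$$
Thus $\omega(n)$ is the largest number of $n\times n$ integer matrices all of
whose pairwise differences have determinant $\pm1$. The first columns of such
matrices are distinct modulo $2$, and so $\omega(n)\le 2^n$.

Interest in $\omega(n)$ comes from black-box secret sharing and from
zero-knowledge proofs in groups of unknown order (see
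\cite{BC,CD,CF,CFS}). The problem of determining it was taken up by Boutros,
Cascudo, Cramer, van Gent and Xing \cite{BCCGX}. It is known that
$\omega(n)=2^n$ for $n\le4$ (see \cite{BC,BCCGX}), and number fields give
cliques of size $2n+O(1)$ for infinitely many $n$ (see \cite{LN}). The main
theorem of \cite{BCCGX}, obtained from cyclic algebras, gives
$\omega(n)\ge n^2$ for infinitely many $n$. For arbitrary $n$ the bound proved
there is $\omega(n)\ge(\frac23-o(1))n$, and the authors suggest that a
quadratic bound may hold for all $n$. A quadratic rate is also what a naive count
predicts, since $N$ matrices have $Nn^2$ entries and must satisfy $\binom N2$
equations.

We show that $\omega(n)$ is in fact superpolynomial, with no restriction on the
form of $n$. With logarithms to the natural base, our main result
(Theorem~\ref{the:main}) gives
\begin{equation}\label{eq:main}
\omega(n)\ge n^{(c-o(1))\log\log n}\quad(n\to\infty),\qquad
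c=\frac{1}{\log(27/2)}=0.384\ldots
\end{equation}
The construction rests on a quadratic form over $\ZZ[t]$ and a set of $r!$
vectors whose mutual distances are monic polynomials and take only $2^{O(r)}$
different values. The gain is asymptotic and does not affect the records in
small dimensions. The exact order of growth of $\omega(n)$ remains open.

Section~\ref{sec:pre} collects three standard tools. The cliques are
constructed in even dimension in Section~\ref{sec:even}, and a way of changing
the parity of the dimension is given in Section~\ref{sec:odd}. In
Section~\ref{sec:all} the two are combined to prove (\ref{eq:main}), and the
limit of the method is determined. Section~\ref{sec:rect} settles the
non-square version of the problem, which was solved in \cite{BCCGX} for a
special family of shapes.

\section{Preliminaries}\label{sec:pre}

All rings are non-zero and have an identity. In particular, elements whose
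difference is a unit are distinct.

\subsection{Changing the dimension}

The following observations are also used in \cite{BCCGX}.

\begin{lemma}\label{lem:basic}
Let $a,b,d,m$ be positive integers.
\begin{enumerate}[(i)]
\itemsep=0pt
\item $\omega(a+b)\ge\min\{\omega(a),\omega(b)\}$.
\item If a commutative ring $R$ is free of rank $d$ as a $\ZZ$-module, then
$\omega(md)\ge\omega(\Mat_m(R))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), index two cliques of the same size by one set and form block diagonal
matrices. For (ii), the action on $R^m\cong\ZZ^{md}$ is a ring homomorphism
$\Mat_m(R)\to\Mat_{md}(\ZZ)$, and so it maps units to units.
\end{proof}

\subsection{Monic polynomials}

The next lemma is an old device for producing units with prescribed relations.

\begin{lemma}\label{lem:monic}
Let $\mathcal{P}\subset\ZZ[t]$ be a finite set of monic polynomials, let
$\Delta$ be the sum of their degrees, and let $d\ge\max\{\Delta,1\}$ be an
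integer. Then $\ZZ[t]$ has a quotient ring $R$, free of rank $d$ over $\ZZ$, in
which every member of $\mathcal{P}$ is a unit.
\end{lemma}

\begin{proof}
The polynomial $F=t^{d-\Delta}\prod_{f\in\mathcal{P}}f-1$ is monic of degree
$d$. Hence $R=\ZZ[t]/(F)$ is free of rank $d$, and
$t^{d-\Delta}\prod_{f\in\mathcal{P}}f=1$ in $R$.
\end{proof}

\subsection{Quadratic forms}

For $z=(z_1,\ldots,z_k)$ let
$$
q_k(z)=\sum_{1\le i\le j\le k}z_iz_j .
$$
Putting $z_0=-(z_1+\cdots+z_k)$ we have
\begin{equation}\label{eq:squares}
2q_k(z)=z_0^2+z_1^2+\cdots+z_k^2 .
\end{equation}
By the Cayley--Hamilton theorem, the square of a $2\times2$ matrix of trace zero
is a scalar, and this scalar is a quadratic form in the entries. Iterating this
identity gives the classical construction of modules for Clifford algebras (see,
for example, \cite{BEH}). We need the following case.

\begin{lemma}\label{lem:clifford}
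For every commutative ring $R$ and every $k\ge0$ there is an $R$-linear map
$\gamma_k\colon R^k\to\Mat_{2^k}(R)$ such that $\gamma_k(z)^2=q_k(z)I$ for all
$z\in R^k$.
\end{lemma}

\begin{proof}
Let $\gamma_0=0$. For $k\ge1$ write $z'=(z_1,\ldots,z_{k-1})$ and define
$$
\gamma_k(z)=\left[\begin{array}{cc}
\gamma_{k-1}(z') & z_kI\\
(z_1+\cdots+z_k)I & -\gamma_{k-1}(z')
\end{array}\right].
$$
By induction its square is
$\big(q_{k-1}(z')+z_k(z_1+\cdots+z_k)\big)I=q_k(z)I$.
\end{proof}

\section{Cliques in even dimension}\label{sec:even}

Fix $r\ge2$ and let $S_r$ be the symmetric group on $\{0,1,\ldots,r-1\}$. To
each $\pi\in S_r$ we attach the vector
$$
v_\pi=\big(t^{\pi(1)},\ldots,t^{\pi(r-1)}\big)\in\ZZ[t]^{r-1},
$$
and we let
$$
\mathcal{P}_r=\{q_{r-1}(v_\pi-v_\sigma)\colon \pi,\sigma\in S_r,\ \pi\ne\sigma\}.
$$
The lemma below is the heart of the construction.

\begin{lemma}\label{lem:distances}
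Every member of $\mathcal{P}_r$ is monic of degree at most $2r-2$, and
$|\mathcal{P}_r|\le(27/4)^r$.
\end{lemma}

\begin{proof}
Let $\pi\ne\sigma$ and $z=v_\pi-v_\sigma$. The sum
$\sum_{j=0}^{r-1}t^{\pi(j)}$ does not depend on $\pi$, and therefore
$z_0=-(z_1+\cdots+z_{r-1})=t^{\pi(0)}-t^{\sigma(0)}$. Define $\rho\in S_r$ by
$\rho(\pi(j))=\sigma(j)$. By (\ref{eq:squares}),
\begin{equation}\label{eq:distance}
q_{r-1}(z)=\frac12\sum_{j=0}^{r-1}\big(t^{\pi(j)}-t^{\sigma(j)}\big)^2
=\sum_{i=0}^{r-1}t^{2i}-\sum_{i=0}^{r-1}t^{i+\rho(i)} .
\end{equation}
The terms coming from fixed points of $\rho$ cancel. As $\rho\ne1$, there is a
largest point $h$ moved by $\rho$. If $i$ is moved, then $i$ and $\rho(i)$ are
two different moved points, and so $i+\rho(i)\le2h-1$. It follows that
(\ref{eq:distance}) has leading term $t^{2h}$, where $h\le r-1$.

The polynomial (\ref{eq:distance}) is determined by the multiset of the $r$
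numbers $i+\rho(i)$, each of which lies in $\{0,1,\ldots,2r-2\}$. The number of
such multisets is
$$
\binom{3r-2}{r}\le\binom{3r}{r}\le\Big(\frac{27}{4}\Big)^r .
$$
The last inequality holds because $\binom{3r}{r}(\frac13)^r(\frac23)^{2r}$ is
one term in the expansion of $(\frac13+\frac23)^{3r}$.
\end{proof}

\begin{example}{\rm
For $r=3$ the three transpositions $\rho$ give $(t-1)^2$, $(t^2-t)^2$ and
$(t^2-1)^2$, while both $3$-cycles give $t^4-t^3-t+1$. These four polynomials
form $\mathcal{P}_3$. Note that the form $q_{r-1}$ cannot be replaced by the sum
of squares in (\ref{eq:squares}), for then every leading coefficient would
be~$2$.
}\end{example}

From now on we write
$$
D_r=\big\lceil 2r(27/4)^r\big\rceil .
$$

\begin{proposition}\label{pro:even}
For every integer $d\ge D_r$ there are a commutative ring $R$, free of rank $d$
over $\ZZ$, and matrices $A_\pi\in\Mat_{2^{r-1}}(R)$, $\pi\in S_r$, such that
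$(A_\pi-A_\sigma)^2$ is a unit of $R$ times $I$ whenever $\pi\ne\sigma$. In
particular,
$$
\omega(2^{r-1}d)\ge r!.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:distances}, the members of $\mathcal{P}_r$ are monic and their
degrees add up to at most $D_r$. Lemma~\ref{lem:monic} provides a quotient $R$
of $\ZZ[t]$, free of rank $d$, in which all of them are units. Regard $v_\pi$ as
an element of $R^{r-1}$ and put $A_\pi=\gamma_{r-1}(v_\pi)$. By
Lemma~\ref{lem:clifford},
$$
(A_\pi-A_\sigma)^2=\gamma_{r-1}(v_\pi-v_\sigma)^2=q_{r-1}(v_\pi-v_\sigma)I .
$$
Hence the matrices $A_\pi$ form an exceptional clique of size $r!$ in
$\Mat_{2^{r-1}}(R)$, and Lemma~\ref{lem:basic}(ii) applies.
\end{proof}

Since $2^{r-1}D_r=2^{O(r)}$, it already follows that $\omega(n)$ is not bounded
by a polynomial in $n$.

\section{Cliques in odd dimension}\label{sec:odd}

It is not known whether $\omega(n)$ is monotone (see \cite{BCCGX}), and
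Lemma~\ref{lem:basic}(i) cannot produce an odd dimension from even ones. A
separate construction is therefore needed. We start with a form of odd degree
which detects the sign of the first non-zero coordinate. For $k\ge1$ let
\begin{equation}\label{eq:g}
g(z_1,\ldots,z_k)=\sum_{i=1}^{k}z_i^{2(k-i)+1}\prod_{j<i}(z_i-z_j)(z_i+z_j).
\end{equation}
Each of the $k$ summands is a product of $2k-1$ linear forms with integer
coefficients.

\begin{lemma}\label{lem:sign}
If $z\in\{-1,0,1\}^k$ is non-zero, then $g(z)=\pm1$.
\end{lemma}

\begin{proof}
Let $h$ be the least index with $z_h\ne0$. The $i$-th summand vanishes if
$z_i=0$. It also vanishes if $i>h$ and $z_i\ne0$, because it is divisible by
$z_i^2-z_h^2$. Only the $h$-th summand remains, and it equals $z_h^{2k-1}$.
\end{proof}

We now write $g$, up to a unit, as a determinant, in the manner of Valiant
\cite{Val}. In the usual construction the diagonal entries are constants. These
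are not available in a matrix that has to be a difference $M_x-M_y$, and the
differences of a given clique take their place.

\begin{proposition}\label{pro:odd}
Let $R$ be a commutative ring, let $k\ge1$, and let $X$ be a set with
$|X|\le2^k$. Suppose that $A_x\in\Mat_m(R)$, $x\in X$, are matrices such that
$(A_x-A_y)^2$ is a unit of $R$ times $I$ whenever $x\ne y$. Then
$$
\omega\big(\Mat_{2k^2m+1}(R)\big)\ge|X| .
$$
\end{proposition}

\begin{proof}
Write (\ref{eq:g}) as $g=\sum_{i=1}^k\prod_{j=1}^{2k-1}\ell_{ij}$, where the
$\ell_{ij}$ are integral linear forms, and let $e$ be the first standard basis
column of $R^m$. For $H\in\Mat_m(R)$, $z\in\ZZ^k$ and $1\le i\le k$ define the
following matrices, with $2k$ blocks in each direction:
$$
B_i=\left[\begin{array}{cccc}
H&-\ell_{i1}(z)I&&\\
&H&\ddots&\\
&&\ddots&-\ell_{i,2k-1}(z)I\\
&&&H
\end{array}\right],\qquad
U=\left[\begin{array}{c}0\\ \vdots\\ 0\\ He\end{array}\right],
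$$
and $V=[\,e^TH\ \ 0\ \cdots\ 0\,]$. Here $U$ is a single column and $V$ a single
row. Let
$$
M(H,z)=\left[\begin{array}{cccc}
B_1&&&U\\
&\ddots&&\vdots\\
&&B_k&U\\
V&\cdots&V&0
\end{array}\right]\in\Mat_{2k^2m+1}(R).
$$
The map $(H,z)\mapsto M(H,z)$ is additive.

Suppose that $H^2=uI$ for a unit $u$ of $R$. Then $H$ and all the $B_i$ are
invertible. Back substitution shows that the upper right block of $B_i^{-1}$ is
$$
\Big(\prod_{j=1}^{2k-1}\ell_{ij}(z)\Big)H^{-2k}
=u^{-k}\Big(\prod_{j=1}^{2k-1}\ell_{ij}(z)\Big)I .
$$
As $e^TH^2e=u$, we get $VB_i^{-1}U=u^{1-k}\prod_j\ell_{ij}(z)$. Taking the Schur
complement of the blocks $B_i$ we obtain
\begin{equation}\label{eq:det}
\det M(H,z)=-\Big(\prod_{i=1}^k\det B_i\Big)\sum_{i=1}^kVB_i^{-1}U
=-(\det H)^{2k^2}u^{1-k}g(z).
\end{equation}

Choose distinct vectors $b_x\in\{0,1\}^k$, $x\in X$, and put $M_x=M(A_x,b_x)$.
For $x\ne y$ we have $M_x-M_y=M(A_x-A_y,\,b_x-b_y)$, and the determinant of this
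matrix is a unit by (\ref{eq:det}) and Lemma~\ref{lem:sign}.
\end{proof}

\begin{corollary}\label{cor:odd}
For all integers $r\ge2$ and $d\ge D_r$ we have
$\omega\big((r^42^r+1)d\big)\ge r!$.
\end{corollary}

\begin{proof}
Since $r!\le2^{r^2}$, Proposition~\ref{pro:odd} applies to the matrices of
Proposition~\ref{pro:even} with $m=2^{r-1}$ and $k=r^2$. Now use
Lemma~\ref{lem:basic}(ii).
\end{proof}

\section{Cliques in every large dimension}\label{sec:all}

\begin{theorem}\label{the:main}
Let $r\ge2$ and $n\ge18r^5(27/2)^r$ be integers. Then $\omega(n)\ge r!$.
Consequently (\ref{eq:main}) holds, and
$$
\omega(n)\ge n^{\frac13\log\log n}
$$
for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Put $m=2^{r-1}$, $m'=r^42^r+1$ and $D=D_r$. Then $m'\equiv1\pmod m$ and
$m\le\min\{m',D\}$. Since $m'\le2r^42^r$ and $D\le3r(27/4)^r$, we have
$$
m'(D+m)+mD\le3m'D\le18r^5(27/2)^r\le n .
$$
Choose an integer $d'$ with $D\le d'<D+m$ and $d'\equiv n\pmod m$. Then
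$n-m'd'$ is divisible by $m$ and is at least $mD$. Hence $n=md+m'd'$ for an
integer $d\ge D$. Proposition~\ref{pro:even} gives $\omega(md)\ge r!$ and
Corollary~\ref{cor:odd} gives $\omega(m'd')\ge r!$, so that $\omega(n)\ge r!$ by
Lemma~\ref{lem:basic}(i).

For large $n$, take the largest $r$ satisfying the hypothesis. Then
$r=(c+o(1))\log n$ with $c=1/\log(27/2)$, and so
$$
\log\omega(n)\ge\log r!=(1+o(1))\,r\log r=(c+o(1))\log n\,\log\log n .
$$
This is (\ref{eq:main}), and the last assertion follows because $c>1/3$.
\end{proof}

Taking instead the least $r$ with $r!\ge N$, for which
$r=(1+o(1))\log N/\log\log N$, we obtain the form of the theorem that is
relevant to applications.

\begin{corollary}\label{cor:inverse}
As $N\to\infty$, there is an exceptional clique of size $N$ in $\Mat_n(\ZZ)$ for
some $n\le N^{O(1/\log\log N)}$.
\end{corollary}

\begin{example}{\rm
Let $A_1,\ldots,A_N$ be such a clique and let $G$ be any finite abelian group.
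To share a secret $s\in G^n$ among $N$ players, choose $w\in G^n$ uniformly at
random and give $A_is+w$ to the $i$-th player. A single share is independent of
$s$, while any two players recover $s$ by applying the integer matrix
$(A_i-A_j)^{-1}$ to the difference of their shares. This standard scheme
(compare \cite{BC,BCCGX}) does not depend on $G$, and its shares are no longer
than the secret. The cliques of \cite{BCCGX} need secrets of length $n$ of order
$\sqrt N$, whereas by Corollary~\ref{cor:inverse} length $N^{o(1)}$ suffices.
}\end{example}

The order of the exponent in (\ref{eq:main}) cannot be improved by a better
choice of the quadratic form or of the vectors in Section~\ref{sec:even}. This
follows from a rank argument of the kind used by Blokhuis and Moorhouse
\cite{BM}.

\begin{proposition}\label{pro:limit}
Let $q$ be a quadratic form in $k$ variables over $\ZZ[t]$, and let
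$X\subset\ZZ[t]^k$ be a finite set such that $q(v-w)$ is monic for all distinct
$v,w\in X$. Let $\Delta$ be the sum of the degrees of the different polynomials
arising in this way. If $j$ is a positive integer with $2^j>\Delta$, then
$|X|\le(k+2)^j+1$.
\end{proposition}

\begin{proof}
The product of these polynomials is monic of degree $\Delta$, so some
$\tau\in\FF_{2^j}$ is not a root of its reduction modulo $2$. Let $E$ be the
$X\times X$ matrix over $\FF_{2^j}$ obtained by evaluating $q(v-w)$ at $t=\tau$.
Its zero entries are exactly the diagonal ones. Its rank is at most $k+2$,
because $q(v-w)-q(v)-q(w)$ is bilinear in $v$ and $w$.

Raising every entry of $E$ to the power $2^j-1=1+2+\cdots+2^{j-1}$ gives $J-I$,
where $J$ is the all-ones matrix. Thus $J-I$ is the entrywise product of $j$
Galois conjugates of $E$. Rank is submultiplicative under entrywise products, and
so $|X|-1\le\mathrm{rank}(J-I)\le(k+2)^j$.
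\end{proof}

The procedure of Section~\ref{sec:even} turns such a set $X$ into a clique in
dimension $n\ge2^k\max\{\Delta,1\}$. Then $k\le\log_2n$, one may take
$j\le1+\log_2n$, and Proposition~\ref{pro:limit} gives
$|X|\le n^{O(\log\log n)}$. This is a bound on the method only, and not on
$\omega(n)$.

\section{Cliques of non-square matrices}\label{sec:rect}

A set of $n\times m$ integer matrices is called an {\em exceptional clique} if
the difference of any two distinct members has a left inverse over $\ZZ$. It is
proved in \cite{BCCGX} that such cliques of size $2^n$ exist when $n+1$ is a safe
prime and $0<m\le n/2$. We show that the only condition needed is $m<n$.

The reason is that for $m<n$ the matrices of rank less than $m$ form a variety of
codimension at least $2$, and such varieties can be avoided at all primes
simultaneously. This principle is well known (see Ekedahl \cite{Eke}), and
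primitive sets in number fields \cite{CFS} play a similar role in secret sharing.
We give a direct proof of the case that we need.

\begin{theorem}\label{the:rect}
For $0<m<n$, the largest exceptional clique of $n\times m$ integer matrices has
exactly $2^n$ elements.
\end{theorem}

\begin{proof}
By the Smith normal form, an $n\times m$ integer matrix has a left inverse over
$\ZZ$ if and only if it has rank $m$ modulo every prime. In particular the first
columns of the members of a clique are distinct modulo $2$, which gives the upper
bound.

Let $N=2^n$. For each prime $p<N$ choose $N$ distinct elements of $\FF_{p^n}$,
and restrict the multiplications by these elements to a fixed $m$-dimensional
$\FF_p$-subspace. This gives $n\times m$ matrices $C_{p,1},\ldots,C_{p,N}$ over
$\FF_p$ whose pairwise differences have rank $m$.

We build integer matrices $A_1,\ldots,A_N$ row by row, so that when they have $j$
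rows the following hold for all $x\ne y$:
\begin{enumerate}[(i)]
\itemsep=0pt
\item for each prime $p<N$, the matrix $A_x$ reduces modulo $p$ to the first $j$
rows of $C_{p,x}$;
\item $A_x-A_y$ has rank $\min\{j,m\}$ over $\QQ$;
\item for each prime $p\ge N$, the matrix $A_x-A_y$ has rank at least
$\min\{j-1,m\}$ modulo $p$.
\end{enumerate}
For $j=0$ there is nothing to check. Suppose that (i)--(iii) hold for some $j<n$.
Call a prime {\em good} if all the differences have rank $\min\{j,m\}$ modulo
this prime. By (ii), all but finitely many primes are good. Let $S$ consist of
the primes $p\ge N$ which are not good, together with one good prime $p_0\ge N$.

For each $p\in S$ choose successively rows $u_{p,1},\ldots,u_{p,N}\in\FF_p^m$
such that, for $y<x$, the vector $u_{p,x}-u_{p,y}$ lies outside the row space of
$A_x-A_y$ modulo $p$ whenever this row space is a proper subspace of $\FF_p^m$.
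This is possible, since at most $(N-1)p^{m-1}<p^m$ vectors are excluded at each
step. By the Chinese remainder theorem we can append to $A_x$ an integer row
congruent to $u_{p,x}$ modulo each $p\in S$, and to the $(j+1)$-th row of
$C_{p,x}$ modulo each prime $p<N$.

Then (i) holds for $j+1$. Modulo each $p\in S$ the rank of each difference has
increased by one, unless it was already $m$. Taking $p=p_0$ we get (ii) for
$j+1$. The same fact gives (iii) for $j+1$ at the primes in $S$. The remaining
primes $p\ge N$ are good, so (iii) for $j+1$ holds at them as well.

When $j=n$ we have $\min\{n-1,m\}=m$. By (i) and (iii), each difference $A_x-A_y$
then has rank $m$ modulo every prime, as required.
\end{proof}

For $m=n$ the same argument only gives differences of rank at least $n-1$ modulo
every prime. Theorems~\ref{the:main} and~\ref{the:rect} therefore leave the
following question.

\begin{problem}
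Determine the order of growth of $\log\omega(n)$, which lies between a constant
multiple of $\log n\,\log\log n$ and $n\log2$. In particular, is there a constant
$\delta>0$ such that $\omega(n)\ge\exp(n^\delta)$ for all large $n$?
\end{problem}

\end{document}
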